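\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\LL{\mathbb{L}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\SL{\mathbf{SL}(2,\mathbb{C})}
\def\He{{\rm Herm}(2)}
\def\cM{\mathcal{M}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\ep{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\adj{\mathop{\rm adj}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\it Proof}:]}{\par\nopagebreak \hfill $\Box$ \endtrivlist}
\numberwithin{equation}{section}

\begin{document}

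\begin{center}
\rule{15cm}{1.5pt}\vspace{0.5cm}

{\Large \bf Marginally trapped surfaces with flat normal bundle\\[0.3cm]
in $\LL^4$ as superpositions of Bryant surfaces}\\
\vspace{0.3cm}\rule{15cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aledo, G\'alvez and Mira represented by meromorphic data the marginally trapped surfaces of $\LL^4$ that have flat normal bundle and are locally isometric to a minimal or maximal surface. We remove the hypothesis on the metric. On any rectangle of curvature lines free of zeros of the Hopf differential, every smooth marginally trapped surface with flat normal bundle is a convergent series of Bryant terms $FXF^*$ with a common hyperbolic Gauss map. For real analytic surfaces we give an expansion that is also valid at those zeros. For metrics of finite rank we give a global closed formula, whose rank two case is the Aledo-G\'alvez-Mira representation.
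\end{abstract}

\section{Introduction}

A simply connected surface of mean curvature one in $\HH^3$ can be written as $FF^*$, where $F$ is a holomorphic null curve in $\SL$ \cite{Bry}. In 2005 Aledo, G\'alvez and Mira \cite[Theorem 9]{AGM} placed this formula, the Weierstrass formula and their Lorentzian versions \cite{AiAk,Kob} inside a single representation in the Minkowski space $\LL^4$. Their theorem concerns the \emph{surfaces of Bryant type}. These are subject to three conditions: they are marginally trapped, their normal bundle is flat, and they are locally isometric to a minimal surface of $\RR^3$ or to a maximal surface of $\LL^3$. The third condition is a strong one. Once the hyperbolic Gauss map and the Hopf differential are fixed, it leaves finitely many parameters, whereas the first two leave two arbitrary functions of one variable.

Later work has followed two lines. The first deals with general marginally trapped surfaces. Palmer \cite{Pal} and Anciaux and Godoy \cite{AnGo} describe them by an arbitrary real function or an arbitrary surface of $\RR^3$, while the data in \cite{Liu,DFS,Lee,MaMi} solve partial differential equations. In these descriptions the flatness of the normal bundle is a further equation, which remains to be solved.

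The second line belongs to Laguerre geometry, where marginally trapped surfaces with flat normal bundle are the middle sphere congruences of $L$-isothermic surfaces \cite{MuNi,Pem}. The latter are the Combescure transforms of minimal surfaces (see \cite{BHPR}), and they can be built from a given solution of a linear Moutard equation with harmonic potential \cite{MuNi,SSR,Sze}. The work closest to ours is that of Pember \cite{Pem}. He attaches to each such surface a closed $1$-form $\zeta$ and a pencil of flat connections, and obtains from them the known representations of surfaces in hyperplanes and hyperquadrics of $\LL^4$. To our knowledge, the whole class has not been represented by holomorphic data.

In this paper we give such a representation. Let $F_t$ be the holomorphic null curves defined by $dF_t=t\zeta F_t$. We prove that every smooth marginally trapped surface with flat normal bundle has the form
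$$\psi=\sum_n F_{t_n}X_nF_{t_n}^*,\qquad t_n\in\RR,\quad X_n\in\LL^4\ \text{constant},$$
on any rectangle of curvature lines, of any size, on which the Hopf differential has no zeros. Unless the surface lies in a degenerate hyperplane, this applies around every point outside a discrete set. It is easy to see that such sums belong to the class. The content of the theorem is that they exhaust it, although the surfaces in question need not be real analytic.

Under additional hypotheses the domain of the representation can be enlarged. A real analytic surface has an expansion in the $t$-derivatives of $F_tXF_t^*$ around every point. If the length element is a combination of finitely many squared moduli of holomorphic functions, a closed formula holds on the whole of a simply connected surface. The case of two functions gives back the theorem of \cite{AGM}, now with unconstrained data and without its auxiliary differential system. For general smooth surfaces some restriction on the domain is unavoidable, as we show by an example.

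Section 2 reduces the problem to a linear one and introduces an operator $\cD$ on its solutions, of which the Bryant surfaces are eigenvectors. Section 3 contains the representation theorem. In Section 4 we recover the earlier formulas and give the example just mentioned. In Section 5 we construct complete surfaces that are not of Bryant type, and extend the finite total curvature theorem of \cite{AGM}. Two elementary lemmas are proved in an appendix.

\section{Marginally trapped surfaces}

We regard $\LL^4$ as the space $\He$ of Hermitian $2\times2$ matrices with $\langle m,m\rangle=-\det m$, and extend $\langle,\rangle$ bilinearly to all complex matrices. For columns $v,w\in\CC^2$ we put $[v,w]=\det(v,w)$ and $v^\flat=(-v_2,v_1)$, so that $v^\flat w=[v,w]$. If $\adj$ denotes the adjugate, which is linear on $2\times 2$ matrices, then
\begin{equation}\label{prod}
\langle vw^*,\tilde v\tilde w^*\rangle=-\tfrac12[v,\tilde v]\,\overline{[w,\tilde w]},\qquad \adj(vv^*)=v^{\flat*}v^\flat .
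\end{equation}

Surfaces are connected and of class $C^\infty$. A spacelike immersion $\psi:\Sigma\to\LL^4$ is \emph{marginally trapped} if its mean curvature vector ${\bf H}$, which may vanish, is a section of one of the two null normal line bundles. This is the convention used in \cite{AGM}; in \cite{Pem} such surfaces are called regular. If the normal bundle is flat and $\Sigma$ is simply connected, that line bundle has a future pointing parallel section $N$, unique up to a positive constant. The \emph{hyperbolic Gauss map} is $G=[N]$, and the \emph{Hopf differential} is $Q=-\langle\psi_{zz},N\rangle dz^2$, where $z$ is a conformal coordinate.

By a \emph{null form} on a simply connected Riemann surface $\Sigma$ we mean a nowhere vanishing holomorphic $1$-form $\zeta$ with values in the nilpotent $2\times 2$ matrices. Then $\Sigma$ is not a sphere, and it has a global coordinate $z$. Since $v\mapsto vv^\flat$ is a double covering of the non-zero nilpotent matrices, we can write
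$$\zeta=Z\,dz,\qquad Z=\xi\xi^\flat,\qquad \xi:\Sigma\to\CC^2\setminus\{0\}\ \text{holomorphic}.$$
We put $q=[\xi,\xi']$. In terms of $G=\xi_2/\xi_1$ and $\theta=\xi_1^2dz$ we have
$$\zeta=\begin{pmatrix}-G&1\\-G^2&G\end{pmatrix}\theta,\qquad q\,dz^2=\theta\,dG .$$
So a null form is the same thing as a classical pair of Weierstrass data.

\begin{defi}
$\cM_\zeta$ is the real vector space of smooth maps $\psi:\Sigma\to\He$ such that $\psi_z=\xi\eta^*$ for some $\eta:\Sigma\to\CC^2$ with $u:=[\xi,\eta]$ real.
\end{defi}

This condition is local and does not depend on the coordinate. It holds whenever $\psi_z=ZY$ with $Y$ Hermitian, and then $u=\xi^\flat Y\xi^{\flat*}$. The next lemma is a spinor version of \cite[Section 3]{Pem}.

\begin{lem}\label{linear}
If $\psi\in\cM_\zeta$, then $\eta_z=\mu\xi$ for a real function $\mu$. On the set $\{u\neq0\}$ the map $\psi$ is a marginally trapped surface with flat normal bundle, the null normal $N=2\xi\xi^*/u$ is parallel, and
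\begin{equation}\label{invariants}
ds^2=u^2|dz|^2,\qquad {\bf H}=\frac{\mu}{u}N,\qquad -\langle\psi_{zz},N\rangle=q .
\end{equation}
Conversely, every simply connected marginally trapped surface with flat normal bundle, suitably oriented, belongs to $\cM_\zeta$ for the null form $\zeta=\frac12\psi_z\adj(N)\,dz$, and has $u>0$.
\end{lem}

\begin{proof}
The matrix $\psi_{z\bar z}=\xi(\eta_z)^*$ is Hermitian, so $\eta_z=\mu\xi$ with $\mu$ real. By \eqref{prod} the metric is $u^2|dz|^2$, the normal plane is spanned by $\xi\xi^*$ and $\eta\eta^*$, and the remaining formulas in \eqref{invariants} hold. Moreover $u_z=[\xi',\eta]$, so $\langle N_z,\eta\eta^*\rangle=u_z-[\xi',\eta]=0$. Hence $N$ is parallel and the normal bundle is flat.

For the converse, write the two null normals locally as $N=vv^*$ and $ww^*$. The null lines of the complexified tangent plane are spanned by $vw^*$ and $wv^*$. We orient $\Sigma$ so that $\psi_z$ spans the first one. Then $\psi_z\adj N$ is a non-zero multiple of $vv^\flat$. The vector $N_{\bar z}$ is tangent and $\langle N_{\bar z},\psi_z\rangle=-\langle N,\psi_{z\bar z}\rangle=0$, so $N_{\bar z}$ is a multiple of $\psi_z$. Also $\psi_{z\bar z}$ is a multiple of $N$. As $m\adj m=0$ for null $m$, we get $(\psi_z\adj N)_{\bar z}=0$. Thus $\zeta$ is a null form, $\psi_z=\xi\eta^*$ for some $\eta$, and $N=2\xi\xi^*/u$ for some $u>0$. The definition of $\zeta$ now reads $\overline{[\xi,\eta]}=u$.
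\end{proof}

If $Q\equiv0$ then $G$ is constant and the surface lies in a degenerate hyperplane. As in \cite{AGM}, \emph{we assume throughout that $q\not\equiv0$}.

Let $\Sigma^\circ=\{q\neq0\}$, and put $\rho=\xi'/q$ on this set. From $[\xi,\rho]=1$ we get $\rho'=P\xi$ for a holomorphic function $P$. For a smooth function $\phi$, or a row of functions, we define
$$L\phi=-(\phi_z/q)_z+P\phi,\qquad J\phi=\rho\,\phi-\xi\,\phi_z/q .$$
Direct differentiation gives
\begin{equation}\label{J}
\xi^\flat J\phi=\phi,\qquad (J\phi)_z=\xi\,L\phi,\qquad v=J(\xi^\flat v)\ \text{ whenever }\ \xi^\flat v_z=0 .
\end{equation}
For the last identity, note that both sides have the same products with $\xi^\flat$ and $\rho^\flat$.

The \emph{support function} of $\psi\in\cM_\zeta$ is $h=\xi^\flat\psi\xi^{\flat*}$. The surface is recovered from it by the following form of the formula in \cite{Pal,AnGo}:
$$\Psi[h]=h\,\rho\rho^*-\frac{h_z}{q}\,\xi\rho^*-\frac{h_{\bar z}}{\bar q}\,\rho\xi^*+\frac{h_{z\bar z}}{|q|^2}\,\xi\xi^* .$$

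\begin{lem}\label{support}
On any open subset of $\Sigma^\circ$, the maps $\psi\mapsto h$ and $h\mapsto\Psi[h]$ are inverse bijections between $\cM_\zeta$ and the real functions $h$ for which $Lh$ is real. Moreover $u=Lh$, $\eta=Ju$ and $\mu=Lu$.
\end{lem}

\begin{proof}
For real $h$ we have $\Psi[h]=J((Jh)^*)$ and $\xi^\flat\Psi[h]\xi^{\flat*}=h$. The operator $L$ commutes with $\partial_{\bar z}$ and with antiholomorphic factors, so \eqref{J} gives $\Psi[h]_z=\xi\,(J\overline{Lh})^*$. Hence $\Psi[h]\in\cM_\zeta$ if and only if $Lh$ is real, and the formulas for $u,\eta,\mu$ follow. If $\psi\in\cM_\zeta$, then $\xi^\flat\psi_z=0$. The last identity in \eqref{J} gives first $\psi\xi^{\flat*}=Jh$, and then $\psi=J(\xi^\flat\psi)=\Psi[h]$.
\end{proof}

Put $\bar Lh=\overline{L\bar h}$. In a coordinate $z=x+iy$ with $q=1$, the condition $Lh=\bar Lh$ is the Moutard equation
\begin{equation}\label{moutard}
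h_{xy}=-2(\Im P)\,h .
\end{equation}
Since $L$ and $\bar L$ commute, $L$ maps solutions to solutions. We shall need the fact that this symmetry extends across the zeros of $Q$.

\begin{lem}\label{D}
For every $\psi\in\cM_\zeta$ there is a unique $\cD\psi\in\cM_\zeta$ with $\psi_z=Z\,\cD\psi$. On $\Sigma^\circ$ it is given by $\cD\Psi[h]=\Psi[Lh]$.
\end{lem}

\begin{proof}
The support function of $\cD\psi$ must be $u$, which proves uniqueness. As $Lu=\mu$ is real, $Y=\Psi[u]$ lies in $\cM_\zeta$ over $\Sigma^\circ$, and $\xi^\flat Y=(Ju)^*=\eta^*$. It remains to extend $Y$ smoothly to a zero of $q$; the required identities then persist by continuity.

Near that point choose a constant $e\in\CC^2$ with $[\xi,e]\neq0$, and write $\xi'=\alpha\xi+qe/[\xi,e]$ with $\alpha$ holomorphic. Since $\xi^\flat Y_z=0$,
$$(\eta^*)_z=\alpha\eta^*+q\,e^\flat Y/[\xi,e].$$
So the real function $b=e^\flat Ye^{\flat*}$ is such that $qb$ extends smoothly. By Lemma \ref{division} in the Appendix, so does $b$. The Hermitian matrix $Y$ is smoothly determined by $b$ and $\xi^\flat Y=\eta^*$, and the lemma follows.
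\end{proof}

\section{A conformal representation}

Fix a null form $\zeta$ and a point $z_0\in\Sigma$. For $t\in\CC$ let $F_t:\Sigma\to\SL$ be the holomorphic solution of
\begin{equation}\label{Ft}
dF_t=t\,\zeta F_t,\qquad F_t(z_0)=I .
\end{equation}
For $t\in\RR$ and $X\in\He$, the map $\psi=F_tXF_t^*$ satisfies $\psi_z=tZ\psi$. So it lies in $\cM_\zeta$ and $\cD\psi=t\psi$. These maps are the parallel sections of \cite[Section 4.2]{Pem}. Their support functions are $\sigma_tX\sigma_t^*$, where $\sigma_t=\xi^\flat F_t$. By \eqref{J} we have $F_t=J\sigma_t$, and the two entries of $\sigma_t$ form a basis of the holomorphic solutions of $L\phi=t\phi$.

The curve $F_t$ is entire in $t$. We write $F_t=\sum_jt^jA_j$, where $A_0=I$ and $A_j=\int_{z_0}\zeta A_{j-1}$, and put
$$S_k(X)=\frac1{k!}\left.\frac{d^k}{dt^k}\right|_{t=0}F_tXF_t^*=\sum_{i+j=k}A_iXA_j^*\qquad(t\in\RR).$$
For $k\geq1$ this map vanishes at $z_0$ and satisfies $S_k(X)_z=ZS_{k-1}(X)$.

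\begin{defi}
A \emph{rectangle} with sides $\ell_1,\ell_2$ is a compact set $R\subset\Sigma$ that is mapped onto $[0,\ell_1]\times[0,\ell_2]$ by a conformal coordinate $z$, defined around $R$, in which $Q=dz^2$.

A metric $u^2|dz|^2$, $u>0$, has \emph{rank} $n$ if around each point $u=\sum_{j=1}^n\ep_j|\gamma_j|^2$, where $\ep_j=\pm1$ and the $\gamma_j$ are linearly independent holomorphic functions. It is \emph{of positive type} if in addition all $\ep_j=1$.
\end{defi}

The sides of a rectangle are curvature lines, and every point of $\Sigma^\circ$ is interior to some rectangle. The rank and the signs do not depend on the coordinate. They are well defined because $u$ determines its polarization $\sum\ep_j\gamma_j(z)\overline{\gamma_j(w)}$, a device familiar from Calabi's work \cite{Cal}. Rank one means that the metric is flat. Rank two means that it is locally $(1-\ep|g|^2)^2|\omega|^2$, with $g=\gamma_2/\gamma_1$ non-constant and $\omega=\gamma_1^2dz$. Thus \emph{the non-flat surfaces of Bryant type are exactly those of rank two}.

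\begin{teo}[Conformal representation]\label{rep}
Let $\psi:\Sigma\to\LL^4$ be a simply connected marginally trapped surface with flat normal bundle and $Q\not\equiv0$. Let $\zeta$ be its null form, let $z_0\in\Sigma$ be arbitrary, and let $F_t$ be given by \eqref{Ft}.
\begin{enumerate}
\item[{\bf (i)}] Let $R$ be any rectangle, $0<\tau<\pi/\max(\ell_1,\ell_2)$ and $t_n=\tau^2n|n|$. There are constants $X_n\in\He$ such that
\begin{equation}\label{series}
\psi=\sum_{n\in\ZZ\setminus\{0\}}F_{t_n}X_nF_{t_n}^*\qquad\text{on }R,
\end{equation}
and the series converges absolutely in $C^k(R)$ for every $k$.
\item[{\bf (ii)}] If $\psi$ is real analytic near $z_0$, which may be a zero of $Q$, there is a unique sequence $Y_k\in\He$ such that, for some $c>0$,
\begin{equation}\label{taylor}
\|Y_k\|\leq c^{k+1}(k!)^2\qquad\text{and}\qquad\psi=\sum_{k\geq0}S_k(Y_k)\quad\text{near }z_0 .
\end{equation}
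\item[{\bf (iii)}] If the metric has rank $n$, with signs $\cE=\diag(\ep_1,\dots,\ep_n)$, there are a constant Hermitian $n\times n$ matrix $B$ and a constant $2\times n$ matrix $C$ such that
\begin{equation}\label{closed}
\psi=\psi(z_0)+VBV^*+VC^*+CV^*\qquad\text{on all of }\Sigma,
\end{equation}
where $V$ is the holomorphic $2\times n$ matrix defined by
\begin{equation}\label{V}
dV=\zeta\,(VB+C)\,\cE,\qquad V(z_0)=0 .
\end{equation}
\end{enumerate}
Conversely, let $\zeta$ be any null form. Each of the following maps is a marginally trapped surface with flat normal bundle wherever its induced metric is non-zero:
\begin{itemize}
\item a series \eqref{series} with arbitrary real $t_n$, on an open set where it converges in $C^\infty$;
\item the series in \eqref{taylor}, for any sequence with the stated growth; it converges near $z_0$ to a real analytic map;
\item the map \eqref{closed}, for any $B$, $C$ and $\cE$; its metric has rank at most $n$.
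\end{itemize}
\end{teo}

\begin{remark}
If $t\neq0$ and $X$ is positive definite, then $u=t\sigma_tX\sigma_t^*$ never vanishes, and $F_tXF_t^*$ is a surface of mean curvature $r=(\det X)^{-1/2}$ in $\HH^3(-r^2)$. Every Hermitian matrix is a difference of two positive definite ones. So each term of \eqref{series} is a difference of two Bryant surfaces with the same hyperbolic Gauss map as $\psi$.
\end{remark}

\begin{proof}
We start with the converse, whose computations are needed later. By Lemma \ref{linear} we must show that the three maps lie in $\cM_\zeta$. For the first this is clear, since $\cM_\zeta$ is closed under $C^\infty$ limits.

For the second, take $z_0=0$ and work in a closed disc about it. For $1\geq s_1\geq\dots\geq s_j\geq0$ we have
$$Z(s_1z)\cdots Z(s_jz)=\xi(s_1z)\,\xi^\flat(s_jz)\prod_{i=1}^{j-1}[\xi(s_iz),\xi(s_{i+1}z)] .$$
The $i$-th bracket is bounded by a constant times $s_i-s_{i+1}$. These differences add up to at most $1$, so their product is at most $(j-1)^{-(j-1)}\leq2^j/j!$. Therefore, for some constant $c_1$,
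\begin{equation}\label{nilp}
\|Z(s_1z)\cdots Z(s_jz)\|\leq\frac{c_1^j}{j!},\qquad\|A_j(z)\|\leq\frac{(c_1|z|)^j}{(j!)^2},
\end{equation}
where the second bound follows by integrating the first over the simplex. As $\sum_j\binom kj^2\leq4^k$, for $|z|,|w|\leq\delta$ we obtain
$$\Big\|\sum_{i+j=k}A_i(z)Y_kA_j(\bar w)^*\Big\|\leq\frac{(4c_1\delta)^k}{(k!)^2}\|Y_k\| .$$
The sum of these holomorphic functions of $(z,w)$ converges uniformly if $\delta$ is small. Setting $w=\bar z$, we see that $\sum S_k(Y_k)$ converges in $C^\infty$ to a real analytic element of $\cM_\zeta$. Its image under $\cD$ is $\sum S_k(Y_{k+1})$. In particular, \eqref{taylor} forces $Y_k=\cD^k\psi(z_0)$.

For the third map, put $W=VB+C$ and $\gamma=\xi^\flat W$. Then
\begin{equation}\label{W}
W'=ZW\cE B,\qquad\psi_z=V'W^*=Z\,W\cE W^*,\qquad u=\gamma\cE\gamma^* .
\end{equation}
So $\psi\in\cM_\zeta$. Diagonalizing the Hermitian form $u$ in a basis of the span of the $\gamma_j$ shows that the rank is at most $n$.

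\medskip
\noindent\emph{Proof of} (i). We use the coordinate $z=x+iy$ of $R$, so that $L=-\partial_z^2+P$. Let $\cH$ be the space of complex solutions $h\in C^\infty(R)$ of \eqref{moutard}. It is invariant under $L$. We shall show that the series of the required type fill a subspace of $\cH$ of finite codimension, and then use $L$ to prove that this codimension is zero.

\emph{Step 1: special solutions.} Choose a slightly larger closed rectangle $R'$ in the coordinate domain, with sides shorter than $\pi/\tau$ and with $R$ in its interior. For $|\kappa|\geq\tau$, Lemma \ref{jost} in the Appendix gives holomorphic solutions $e_\kappa=e^{\kappa z}(1+O(1/|\kappa|))$ of $Le_\kappa=-\kappa^2e_\kappa$ on $R'$. For $n\neq0$ we set
$$\Phi_n=e_{in\tau}\,\overline{e_{-in\tau}}=e^{2in\tau x}(1+r_n),\qquad
\tilde\Phi_n=e_{n\tau}\,\overline{e_{-n\tau}}=e^{2in\tau y}(1+\tilde r_n),$$
and we put $\Phi_0=\tilde\Phi_0=0$, that is, $r_0=\tilde r_0=-1$. By that lemma,
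\begin{equation}\label{rn}
\|r_n\|_{C^k(R')}+\|\tilde r_n\|_{C^k(R')}\leq\frac{c(k)}{1+|n|}\qquad\text{for all }k,n.
\end{equation}
Both $L$ and $\bar L$ multiply $\Phi_n$ by $n^2\tau^2$ and $\tilde\Phi_n$ by $-n^2\tau^2$, so these functions lie in $\cH$.

Let $\cW_k$ be the Banach space of complex sequences $s=(\alpha_n,\beta_n)_{n\in\ZZ}$ with finite norm $\sum(1+|n|)^k(|\alpha_n|+|\beta_n|)$, and let $\cW=\bigcap_k\cW_k$. We define
$$T:\cW\to\cH,\qquad Ts=\sum_n(\alpha_n\Phi_n+\beta_n\tilde\Phi_n).$$
This series converges absolutely in every $C^k(R)$, and $L(T\cW)\subset T\cW$.

\emph{Step 2: $T\cW$ has finite codimension in $\cH$.} Let $\cB=C^\infty[0,\ell_1]\oplus C^\infty[0,\ell_2]$, and define $\Gamma:\cH\to\cB$ by $\Gamma h=(h(\cdot,0),h(0,\cdot))$. This map is injective. Indeed, if $\Gamma h=0$ then $h=-2\int_0^x\!\int_0^y(\Im P)h$, and iteration gives $h=0$. The map
$$\Pi:\cW\to\cB,\qquad\Pi s=\Big(\sum\alpha_ne^{2in\tau x},\ \sum\beta_ne^{2in\tau y}\Big)$$
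is surjective, because $\ell_1$ and $\ell_2$ are smaller than the period $\pi/\tau$.

Take smooth cut-off functions $\chi_j$, equal to $1$ on $[0,\ell_j]$ and supported inside the projections of $R'$ to the two axes. For $s\in\cW_0$, let $\cK s$ consist of the Fourier coefficients of the $\pi/\tau$-periodic extensions of
\begin{gather*}
\chi_1(x)\sum_n\big(\alpha_ne^{2in\tau x}r_n(x,0)+\beta_n(1+\tilde r_n(x,0))\big),\\
\chi_2(y)\sum_n\big(\alpha_n(1+r_n(0,y))+\beta_ne^{2in\tau y}\tilde r_n(0,y)\big).
\end{gather*}
By construction, $\Gamma T=\Pi(I+\cK)$ on $\cW$.

The weighted norm of order $k+1$ of the Fourier coefficients of a periodic function is bounded by a constant times its $C^{k+3}$ norm. Multiplication by $e^{2in\tau x}$ increases this weighted norm by a factor of at most $(1+|n|)^{k+1}$. So \eqref{rn} shows that $\cK:\cW_k\to\cW_{k+1}$ is bounded for every $k\geq0$.

The inclusion $\cW_1\subset\cW_0$ is compact. Hence $\cK$ is a compact operator on $\cW_0$, and $(I+\cK)\cW_0$ has finite codimension in $\cW_0$. If $s\in\cW_0$ and $s+\cK s\in\cW$, then $s\in\cW_k$ for all $k$, by induction. Therefore $(I+\cK)\cW=\cW\cap(I+\cK)\cW_0$ has finite codimension in $\cW$. As $\Pi$ is onto, $\Gamma T\cW$ has finite codimension in $\cB$. As $\Gamma$ is injective, $\cH/T\cW$ is finite dimensional.

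\emph{Step 3: $L-t:\cH\to\cH$ is onto for every $t\in\CC$.} Given $h_0\in\cH$, put $Y=\Psi[h_0]$ and $\hat Y=\Psi[Lh_0]$. Lemma \ref{D}, applied to the real and imaginary parts of $h_0$, gives $Y_z=Z\hat Y$ and $Y_{\bar z}=\hat YZ^*$. Consider the $1$-form
$$F_t^{-1}\,(ZY\,dz+YZ^*d\bar z)\,(F_{\bar t}^*)^{-1}.$$
It is closed, since both cross derivatives equal $F_t^{-1}Z(\hat Y-tY)Z^*(F_{\bar t}^*)^{-1}$. Let $\Theta$ be a primitive on $R$, and put $U=F_t\Theta F_{\bar t}^*$ and $h=\xi^\flat U\xi^{\flat*}$. Then $U_z=Z(tU+Y)$ and $U_{\bar z}=(tU+Y)Z^*$, so
$$(U\xi^{\flat*})_z=(th+h_0)\,\xi,\qquad(U^*\xi^{\flat*})_z=\overline{(th+h_0)}\,\xi .$$
By \eqref{J} we have $U\xi^{\flat*}=Jh$ and $U^*\xi^{\flat*}=J\bar h$, and these two equations become $Lh=th+h_0=\bar Lh$. Thus $h\in\cH$ and $(L-t)h=h_0$.

\emph{Step 4: conclusion.} The operator $L$ induces an endomorphism of the finite dimensional complex space $\cH/T\cW$. By Step 3 it has no eigenvalue. Hence this space is zero, and $\cH=T\cW$.

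In particular, the support function of $\psi$ is $h=Ts=\Re Ts$ for some $s\in\cW$. For $n\geq1$ the functions $e_{\pm in\tau}$ are linear combinations of the entries of $\sigma_{t_n}$, and $e_{\pm n\tau}$ are linear combinations of those of $\sigma_{t_{-n}}$. So there are $X_{\pm n}\in\He$ with
$$\Re(\alpha_n\Phi_n+\alpha_{-n}\Phi_{-n})=\sigma_{t_n}X_n\sigma_{t_n}^*,\qquad
\Re(\beta_n\tilde\Phi_n+\beta_{-n}\tilde\Phi_{-n})=\sigma_{t_{-n}}X_{-n}\sigma_{t_{-n}}^* .$$
We apply the differential operator $\Psi$ term by term, and Lemma \ref{support} yields \eqref{series}.

\medskip
\noindent\emph{Proof of} (ii). Uniqueness was shown above. Take $z_0=0$. Choose $r>0$ so that $q\neq0$ on $0<|z|\leq3r$ and so that, replacing $\bar z$ by an independent variable $w$, the support function $h$ extends holomorphically to a neighborhood of the bidisc $|z|,|w|\leq3r$. The same replacement turns $\cD^k\psi=\Psi[L^kh]$ into a map $\psi_k(z,w)$ such that $(zw)^l\psi_k$ is holomorphic for some $l$. By Lemma \ref{D}, $\cD^k\psi$ is smooth at $0$. So the Taylor series of $(zw)^l\psi_k$ is divisible by $(zw)^l$, and $\psi_k$ is holomorphic on the bidisc.

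Now $\psi_k$ is obtained from $h$ by $k+1$ second order operators, each equal to $L$ or $\Psi$, whose coefficients are bounded on $r\leq|z|,|w|\leq3r$. Around a point of the torus $|z|=|w|=2r$ we apply the Cauchy estimates on concentric bidiscs whose radii decrease from $r$ in steps of $r/(k+1)$. Each operator costs a factor of at most $c_2(k+1)^2$. By the maximum principle,
\begin{equation}\label{growth}
\sup_{|z|\leq2r}\|\cD^k\psi\|\leq c_2^{k+1}(k+1)^{2k+2}\sup|h|\leq c^{k+1}(k!)^2 .
\end{equation}

Put $Y_k=\cD^k\psi(0)$ and $\Lambda(s)Y=zZ(sz)Y+Y(zZ(sz))^*$. By Lemma \ref{D}, $\psi(z)=Y_0+\int_0^1\Lambda(s)\,\cD\psi(sz)\,ds$. Iterating this identity we get
$$\psi(z)-\sum_{k<n}S_k(Y_k)(z)=\int_{1\geq s_1\geq\dots\geq s_n\geq0}\Lambda(s_1)\cdots\Lambda(s_n)\,\cD^n\psi(s_nz)\,ds .$$
Each $\Lambda(s_i)$ is the sum of a left and a right multiplication. Expanding the product and using \eqref{nilp} on each side,
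$$\|\Lambda(s_1)\cdots\Lambda(s_n)\|\leq\sum_{j=0}^n\binom nj\frac{(c_1|z|)^n}{j!\,(n-j)!}\leq\frac{(4c_1|z|)^n}{n!}.$$
The simplex has volume $1/n!$. By \eqref{growth} the remainder is therefore at most $c\,(4cc_1|z|)^n$, which tends to zero for small $|z|$.

\medskip
\noindent\emph{Proof of} (iii). Near a point of $\Sigma^\circ$ write $u=\gamma\cE\gamma^*$, where $\gamma=(\gamma_1,\dots,\gamma_n)$ has independent entries. The function $Lu$ is real by Lemma \ref{support}. Polarizing this identity we find
$$(L\gamma)(z)\,\cE\,\gamma(w)^*=\gamma(z)\,\cE\,(L\gamma)(w)^* .$$
The columns $\gamma(w)^*$ span $\CC^n$. Hence $L\gamma=\gamma M$ for a constant matrix $M$, and then $M\cE=\cE M^*$. In other words, $M=\cE B$ with $B$ Hermitian.

By \eqref{J}, the holomorphic matrix $W=J\gamma$ satisfies $\xi^\flat W=\gamma$ and $W'=ZW\cE B$. This linear system has holomorphic coefficients on all of $\Sigma$, so $W$ extends holomorphically to $\Sigma$. Put $C=W(z_0)$ and $V=\int_{z_0}\zeta W\cE$. Then $W=VB+C$, and \eqref{V} holds.

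Let $\tilde\psi\in\cM_\zeta$ be the right hand side of \eqref{closed}. By \eqref{W}, its function $\tilde u$ agrees with $u$ on an open set. Both are real analytic, so they agree on $\Sigma$. Since $\eta=Ju$, we obtain $d\psi=d\tilde\psi$ on $\Sigma^\circ$, and so $\psi=\tilde\psi$ on $\Sigma$.
\end{proof}

\begin{remark}\label{parallel}
In {\rm(iii)} we have $L\gamma=\gamma\cE B$, so \eqref{invariants} gives
$${\bf H}=\frac{\gamma\cE B\cE\gamma^*}{\gamma\cE\gamma^*}\,N .$$
Thus ${\bf H}$ is parallel if and only if $B=t\cE$ for some $t\in\RR$. In that case all the $\gamma_j$ solve $L\phi=t\phi$, and so $n\leq2$. We also record that the columns $W_j=J\gamma_j$ satisfy
\begin{equation}\label{minors}
q\,[W_i,W_j]=\gamma_i\gamma_j'-\gamma_i'\gamma_j,\qquad[W_i,W_j]'=\gamma_jL\gamma_i-\gamma_iL\gamma_j .
\end{equation}
\end{remark}

\section{Examples}

{\bf The classical formulas:} take $n=2$, $\cE=\diag(1,-\ep)$, $C=I$ and $B=r\cE$ in \eqref{closed}. For $r\neq0$ we get $V=(F_r-I)\cE/r$ and, up to a translation, $\psi=F_r\cE F_r^*/r$. This is the formula of Bryant if $\ep=-1$ and that of Aiyama and Akutagawa if $\ep=1$. For $r=0$ we get $\psi=(\int\zeta)\cE+\cE(\int\zeta)^*$, which is the Weierstrass formula for minimal or maximal surfaces.

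\medskip
{\bf Surfaces of Bryant type:} we now derive the data of \cite[Theorem 9]{AGM} from the case $n=2$ of (iii). Write
$$\cE=\begin{pmatrix}1&0\\0&-\ep\end{pmatrix},\quad B=\begin{pmatrix}a&-c\\-\bar c&b\end{pmatrix},\quad g=\frac{\gamma_2}{\gamma_1},\quad\omega=\gamma_1^2dz,\quad f=\det W .$$
The inequality $u>0$ is condition C.1 of that theorem. The identities \eqref{minors} become
$$\frac{\omega\,dg}{f}=Q,\qquad df=\big(c+(a+\ep b)g+\ep\bar cg^2\big)\omega,$$
which is condition C.2. The meromorphic matrix $F$ with columns $\xi/\gamma_1$ and $W_1$ has determinant one. From $W_1=J\gamma_1$, $W_2=gW_1-f\xi/\gamma_1$ and \eqref{W} we obtain
$$F^{-1}dF=\begin{pmatrix}0&(a+\ep\bar cg)\omega\\dg/f&0\end{pmatrix},\qquad
\psi_zdz=F\begin{pmatrix}\ep g\bar f\omega&(1-\ep|g|^2)\omega\\0&0\end{pmatrix}F^* .$$
The second equation is equivalent to the differential system imposed in \cite{AGM} on $\Omega=F^{-1}\psi(F^*)^{-1}$. So \eqref{closed} solves that system explicitly. The holomorphicity of $\omega\,dg/f$, which is a restriction on the data of \cite{AGM}, holds automatically for the data $(\zeta,B,C)$.

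\medskip
{\bf Sharpness of the theorem:} we show that the rectangle in (i) cannot be replaced by a neighborhood of a zero of $Q$, nor by an arbitrary simply connected domain without such zeros.

Let $\Sigma=\CC$, $z_0=0$ and $\xi=(1,z^3)^t$, so that $Q=3z^2dz^2$. With $D=\diag(i,1)$ we have $iZ(iz)=DZ(z)D^{-1}$ and $\xi^\flat(iz)D=\xi^\flat(z)$. Hence $F_t(iz)=DF_t(z)D^{-1}$ and $\sigma_t(iz)=\sigma_t(z)D^{-1}$. As $\sum_{j=0}^3(-1)^jD^{-j}XD^j=0$ for every $X$, the support functions of all the maps $F_tXF_t^*$ satisfy
\begin{equation}\label{four}
h(z)-h(iz)+h(-z)-h(-iz)=0 .
\end{equation}
This relation passes to linear combinations and pointwise limits, and so to $t$-derivatives.

The coordinate $x+iy=\sqrt3z^2/2$ has $q=1$, and it maps the sector $|\arg z|<\pi/4$ onto the half-plane $x>0$. For $j\geq1$ choose a smooth function $b_j(x)$ that vanishes for $x\leq1/j$ and is positive for $x>1/j$. In this coordinate, Picard iteration for $h=b_j(x)-2\int_{1/j}^x\int_0^y(\Im P)h$ gives a smooth real solution of \eqref{moutard} on the half-plane. It vanishes for $x\leq1/j$ and equals $b_j$ on $y=0$. The corresponding map given by Lemma \ref{support} extends by zero to an element $\psi^j$ of $\cM_\zeta$ on $\CC$.

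If $\delta_j>0$ decrease fast enough, $\psi=S_1(I)+\sum_j\delta_j\psi^j$ converges in $C^\infty$. It has $u(0)=1$, so on a disc about $0$ it is a marginally trapped surface with flat normal bundle. For its support function the left side of \eqref{four} is positive at every real $z>0$. Therefore $\psi$ is not even a pointwise limit of finite sums of maps $F_tXF_t^*$ on any set containing four points $\pm r,\pm ir$, $r>0$. Such sets include all neighborhoods of $0$, and also slit annuli about $0$.

\section{Completeness}

The function $u$ depends linearly on $\psi\in\cM_\zeta$. So adding terms with $u\geq0$ to a surface with $u>0$ preserves both regularity and completeness. The complete examples with non-parallel mean curvature given in \cite{AGM} start from a minimal surface contained in a half-space. Here any non-flat minimal surface can be used.

\begin{cor}
Let $\psi_0:\Sigma\to\RR^3\subset\LL^4$ be a non-flat, complete, simply connected minimal surface. For every $n\geq3$ there is a complete marginally trapped surface $\psi:\Sigma\to\LL^4$ with flat normal bundle and rank $n$, with the same $G$ and $Q$ as $\psi_0$. It is not of Bryant type, and its mean curvature vector is not parallel.
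\end{cor}

\begin{proof}
We have $u_0=|\gamma_1|^2+|\gamma_2|^2$, and $L\gamma_1=L\gamma_2=0$ by Remark \ref{parallel}. Choose distinct non-zero real numbers $t_3,\dots,t_n$ and vectors $v_j\in\CC^2\setminus\{0\}$, and set
$$\psi=\psi_0+\sum_{j=3}^nt_j^{-1}F_{t_j}v_jv_j^*F_{t_j}^* .$$
Then $u=\sum_{j=1}^n|\gamma_j|^2\geq u_0$, where $\gamma_j=\sigma_{t_j}v_j$ for $j\geq3$. So $\psi$ is a complete immersion. The $\gamma_j$ are independent because $L\gamma_j=t_j\gamma_j$ for $j\geq3$. Thus the rank is $n$, and Remark \ref{parallel} applies.
\end{proof}

It is proved in \cite[Section 5]{AGM} that a non-flat, complete, simply connected surface of Bryant type with finite total curvature lies in a Euclidean or hyperbolic $3$-space. The degree count used there can be adapted to every rank.

\begin{teo}\label{ftc}
Let $\psi:\Sigma\to\LL^4$ be a non-flat, complete, simply connected marginally trapped surface with flat normal bundle, whose metric has finite rank and is of positive type. If its total curvature is finite, then the rank is two, and $\psi$ is a minimal surface in a Euclidean $3$-space or a Bryant surface in a hyperbolic $3$-space of $\LL^4$.
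\end{teo}

\begin{proof}
By Theorem \ref{rep}, $u=|\gamma|^2$ for a holomorphic map $\gamma:\Sigma\to\CC^n\setminus\{0\}$ with independent entries, $n\geq2$. The form $-K\,dA=\Delta\log|\gamma|^2\,dx\,dy$ is a positive multiple of the Fubini-Study area form of the curve $[\gamma]$.

We use three classical facts (see \cite[\S9]{Oss} and \cite{ChOs}). First, a complete simply connected surface with $K\leq0$ and finite total curvature is conformally $\CC$. Second, an entire projective curve of finite area is rational. So $\gamma=e^\phi p$, with $\phi$ entire and $p$ a row of polynomials, say of maximal degree $d$. Third, a holomorphic $1$-form without zeros near $\infty$, whose modulus is a complete length element there, is meromorphic at $\infty$. Applied to $e^{2\phi}z^{2d}dz$, this shows that $\phi$ is constant. Hence the $\gamma_j$ are polynomials.

After a unitary change of $\gamma$ we may assume that $B=\diag(t_1,\dots,t_n)$. Suppose that $t_i\neq t_j$. By \eqref{minors}, $[W_i,W_j]'=(t_i-t_j)\gamma_i\gamma_j$, so $[W_i,W_j]$ is a polynomial of degree $\deg\gamma_i+\deg\gamma_j+1$. The first identity in \eqref{minors} then shows that the entire function $q$ tends to zero at infinity, which contradicts $q\not\equiv0$.

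Thus $B=tI$, and $n=2$ by Remark \ref{parallel}. We have $W=F_tC$ with $C$ invertible, so $X=CC^*$ is timelike. If $t\neq0$, \eqref{W} gives $\psi=F_tXF_t^*/t$ up to a translation. If $t=0$, then $\psi_z=ZX$ is holomorphic and orthogonal to $X$.
\end{proof}

Some hypothesis on the metric is needed in Theorem \ref{ftc}. For $\xi=(1,z)^t$ on $\CC$ we have $L=-\partial_z^2$, and every $h=h_1(x)+h_2(y)$ solves \eqref{moutard}, with $u=(h_2''-h_1'')/4$. So there is a surface in $\cM_\zeta$ with
$$u=1+x^2+y^2+\alpha(x),\qquad\alpha(x)=\sqrt{1+x^2}.$$
It is complete and real analytic. Its curvature is negative, because
$$u\Delta u-|\nabla u|^2=4+4/\alpha+u\alpha''-(\alpha')^2>3 ,$$
and by the divergence theorem its total curvature is $-\int_\CC\Delta\log u\,dx\,dy=-4\pi$. However, ${\bf H}=-\alpha''N/(4u)$ is not parallel, so the surface is neither minimal nor a Bryant surface.

\section*{Appendix}

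The first lemma was used at the zeros of the Hopf differential.

\begin{lem}\label{division}
Let $b$ be a smooth real function on a punctured disc about $0$, and let $q\not\equiv0$ be holomorphic on the disc. If $qb$ extends smoothly to $0$, then so does $b$.
\end{lem}

\begin{proof}
If $m$ is the order of $q$ at $0$, then $\phi=z^mb$ extends smoothly, and $\bar z^m\phi=z^m\bar\phi$. So the Taylor series of $\phi$ in $z,\bar z$ is divisible by $z^m$. Write its Taylor polynomial of degree $k+m$ as $z^mp_k$. The derivatives of order $j\leq k$ of $b-p_k=(\phi-z^mp_k)/z^m$ are $O(|z|^{k+1-j})$. Hence $b$ has a $C^k$ extension, for every $k$.
\end{proof}

The second is the standard construction of Jost type solutions, in the form we need.

\begin{lem}\label{jost}
Let $P$ be holomorphic around a closed rectangle $R'\subset\CC$, and let $\tau>0$. For each $\kappa\in\CC$ with $|\kappa|\geq\tau$, the equation $-e''+Pe=-\kappa^2e$ has a holomorphic solution $e_\kappa=e^{\kappa z}m_\kappa$ such that $\|m_\kappa-1\|_{C^k(R')}\leq c(k)/|\kappa|$ for all $k$, with $c(k)$ independent of $\kappa$.
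\end{lem}

\begin{proof}
Take a closed rectangle $R''$ that contains $R'$ in its interior and around which $P$ is holomorphic. Let $z_\kappa$ minimize $\Re(\kappa z)$ on $R''$. The equation to be solved is $m''+2\kappa m'=Pm$, and it follows from
$$m(z)=1+\frac1{2\kappa}\int_{z_\kappa}^z\big(1-e^{2\kappa(s-z)}\big)P(s)\,m(s)\,ds .$$
On the segment from $z_\kappa$ to $z$ we have $|e^{2\kappa(s-z)}|\leq1$. So the $j$-th term of the Picard series, which is holomorphic, is bounded by $(\sup|P|\,|z-z_\kappa|/|\kappa|)^j/j!$. Hence $|m_\kappa-1|\leq e^{c/|\kappa|}-1$ on $R''$, with $c$ independent of $\kappa$. The Cauchy estimates give the bounds on $R'$.
\end{proof}

\end{document}
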